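\documentclass[aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{Fractal Dimension and Growth History of the Patterns Ants Bite into Wall Paint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ants removing paint from a wall have been reported to produce diffusion limited aggregation (DLA) patterns with a dimension between 1 and 2. The evidence is numerical, and even for ideal DLA no upper bound below 2 has been proved. Here we prove both inequalities for paint that contains an arbitrarily small density $\gamma>0$ of scale-free weak lines. The dimension then lies between $3/2-\varepsilon$ and $2-\gamma/300$. For flawless paint, which gives ordinary lattice DLA, the upper bound stays open, but we obtain three other results. Kesten's exponent $3/2$ bounds the mass around every point of the pattern, down to logarithmic radii. A single picture of a pattern of $n$ bites locates its seed to within $O(\ln^2 n)$, and gives its mean growth exponent without any fit. The same picture determines each earlier stage of the pattern, up to $o(n)$ sites.
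\end{abstract}

\maketitle

\section{Introduction}

Branched shapes are common wherever a surface grows by collecting something that reaches it by diffusion. Electrodeposited metals, mineral dendrites and starved bacterial colonies look much alike, because in each of them a protruding tip catches the supply before it can reach the hollows behind. The standard model of such growth is diffusion limited aggregation (DLA) \cite{witten,sander}. Random walkers come from far away, one at a time, and each joins the cluster where it first touches it. In planar simulations the mass grows roughly as the power $1.71$ of the radius.

Chatterjee, Firoze and Qureshi \cite{ants} found an example involving animals. Foraging ants, which cannot break intact wall paint, enlarge existing defects one fragment at a time. These authors counted pixels in discs around a center chosen by eye, and obtained dimensions $1.68$, $1.66$ and $1.59$ from three photographs. A lattice simulation gave $1.71$. They concluded that the patterns are DLA fractals with a dimension between 1 and 2.

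Much less has been proved. Kesten \cite{kesten} showed that a planar cluster of $n$ particles has radius $O(n^{2/3})$, so its dimension is at least $3/2$. Losev and Smirnov \cite{losev} found a second proof with the same exponent. In the other direction, the strongest result we know is that of Dembo and Junge \cite{dembo}: the boundary has length proportional to $n$, and a positive fraction of a large box stays vacant. This is compatible with dimension 2, and they leave open even whether the radius grows faster than $\sqrt n$.

Exponents have been derived for some relatives of DLA. These include a conformal-map model in which the particles are distorted \cite{shl} and, by a scaling argument, clusters dominated by a few huge particles \cite{ossadnik}. Halsey \cite{halsey} has related the dimension to the amplitude of the third moment of the growth probabilities, assuming fractal scaling.

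Here we prove that the dimension lies strictly between 1 and 2 when the paint has a dilute scale-free set of weak lines, however dilute. We know of no earlier proof of this for lattice DLA or for a dilute perturbation of it. For flawless paint we extend Kesten's theorem from the seed to every center. We also show that the seed, the growth exponent and the past shapes of a pattern can all be read from one picture.

\section{Model and analysis}

\subsection{Model}

The wall is the lattice $\mathbb{Z}^2$. We write $|x|$, $|x|_1$ and $|x|_\infty$ for the Euclidean, sum and maximum norms, and $B(x,r)$ for the set of sites within Euclidean distance $r$ of $x$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

Let $A_n$ be the chipped region, or \emph{chip}, after $n$ bites. Its perimeter $\partial A_n$ consists of the painted sites adjacent to it. The next ant performs a simple random walk from infinity and bites off the first perimeter site $x_{n+1}$ that it reaches. The distribution $\omega_n$ of this site is the harmonic measure of $\bar A_n=A_n\cup\partial A_n$.

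The paint may contain lines of poor adhesion. For $j\ge1$, a \emph{segment of level $j$} is a horizontal or vertical run of $2^j$ consecutive sites. Each such segment is independently a \emph{weak line} with probability $\gamma4^{-j}$. A square of side $2^j$ then meets on the order of $\gamma$ weak lines of its own size, whatever the value of $j$. A given site lies on a weak line with probability at most $2\gamma$.

Ants do not notice a weak line while it is intact. When one of its sites comes off, the whole line peels, followed by any weak line sharing a site with it, and so on. If $\mathcal C(x)$ is the set that comes off with $x$, including $x$ itself, then
\begin{equation}
A_0=\mathcal C(0),\qquad A_{n+1}=A_n\cup\mathcal C(x_{n+1}).
\end{equation}
For $\gamma=0$ this is ordinary DLA, the model simulated in Ref.~\cite{ants} with the release boundary moved to infinity.

The weak lines are a lattice version of the scale-invariant stick soup \cite{sticks}. Their length distribution is our assumption, since Ref.~\cite{ants} reports defects but does not measure them. Engulfing whole components also appears in Ref.~\cite{pmdla}, for a finite density of walkers.

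\subsection{Analysis}

A growing pattern has dimension $d$ if its mass scales as the power $d$ of its size. We take the mass to be the number of sites $|A_n|$, and the size to be $R_n=\max_{x\in A_n}|x|$.

\begin{theorem}\label{t:dim}
For every $\varepsilon>0$ there is a $\gamma_0>0$ with the following property. If $0<\gamma\le\gamma_0$, then almost surely every $\mathcal C(x)$ is finite and, for all large $n$,
\begin{equation}\label{e:main}
R_n^{3/2-\varepsilon}\le n\le |A_n|\le R_n^{2-\gamma/300}.
\end{equation}
If instead segments of level $j$ are weak with probability $\gamma_j4^{-j}$, where $\gamma_j\le\gamma_0$ and $\sum_j\gamma_j=\infty$, then $R_n/\sqrt n\to\infty$ in probability.
\end{theorem}

Thus the pattern is fractal whether one counts ants or chipped sites. The second statement covers $\gamma_j=\gamma_0/j$, for which lines comparable in length to the pattern become ever rarer as it grows.

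The remaining results concern ordinary DLA. The quantity measured in Ref.~\cite{ants} is the mass $M_n(x,r)=|A_n\cap B(x,r)|$ around a guessed center $x$. The following bound holds for every choice of center in the pattern.

\begin{theorem}\label{t:local}
Let $\gamma=0$. Almost surely, for all large $n$,
\begin{equation}
M_n(x,r)\ge c\,r^{3/2}\qquad\text{for all }x\in A_n\text{ and all }60\ln n\le r\le R_n .
\end{equation}
\end{theorem}

Kesten's theorem is the case $x=0$, $r=R_n$.

The center need not be guessed at all. Let $a(x)$ be the potential kernel of the walk, which is the lattice version of $(2/\pi)\ln|x|$. Define
\begin{equation}
U_n(z)=\sum_{x\in A_n}a(x-z),\qquad \kappa_n=\sum_y\omega_n(y)\,a(y-z).
\end{equation}
The capacity $\kappa_n$ has the same value for every $z\in\bar A_n$. Both quantities can be computed from the picture $A_n$, without knowing the seed or the order of the bites.

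The electrostatic radius $\tilde R_n=e^{\pi\kappa_n/2}$ is within a constant factor of $R_n+1$ (Ref.~\cite{lawlerlimic}, Lemma 6.6.7). The slope of the growth curve on a log-log plot, averaged over all the ants, is
\begin{equation}\label{e:dn}
\frac1{d_n}=\frac1n\sum_{k=1}^n k\ln\frac{\tilde R_k}{\tilde R_{k-1}}
=\frac\pi2\Big(\kappa_n-\frac1n\sum_{k=0}^{n-1}\kappa_k\Big).
\end{equation}
If $\tilde R_k/k^{1/d}$ has a positive finite limit, then $d_n\to d$. The next theorem does not assume such scaling.

\begin{theorem}\label{t:seed}
Let $\gamma=0$, and let $z_n$ minimize $U_n$ over $A_n$. Almost surely, for all large $n$, the site $z_n$ lies within $C\ln^2n$ of the seed, and
\begin{equation}\label{e:formula}
\Big|\frac1{d_n}-\frac\pi2\Big(\kappa_n-\frac{U_n(z_n)}n\Big)\Big|\le C\,\frac{(\ln n)^{3/2}}{\sqrt n}.
\end{equation}
\end{theorem}

Finally, the last $k$ bites are nearly the $k$ sites of the pattern that mutually repelling charges would occupy, known as its Fekete points.

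\begin{theorem}\label{t:history}
Let $\gamma=0$, $n\ge2$ and $1\le k\le n$. Let $Y=A_n\setminus A_{n-k}$, and let $F$ maximize $I(F)=\sum_{x,y\in F}a(x-y)$ among the subsets of $A_n$ with $k$ sites. Then $\E|Y\setminus F|=o(n)$, uniformly in $k$. Moreover, for every finitely supported function $f$,
\begin{equation}\label{e:test}
\E\Big[\Big(\sum_{x\in Y}f(x)-\sum_{x\in F}f(x)\Big)^2\Big]\le Ck\ln n\sum_{|x-y|=1}\big(f(x)-f(y)\big)^2 .
\end{equation}
\end{theorem}

So $A_n\setminus F$ reproduces the earlier pattern $A_{n-k}$ with $o(n)$ errors on average. For a smooth window $f$ of fixed shape and any width, the last sum in Eq.~(\ref{e:test}) is bounded. The true and reconstructed counts in the window then differ by only $O(\sqrt{k\ln n})$.

\section{Proofs for the ants dynamics}

\subsection{A single ant}

Let $Pf(x)$ be the average of $f$ over the four neighbors of $x$, and let $\Delta=P-1$. We use the following standard facts (Ref.~\cite{lawlerlimic}, Chapters 4 and 6). The potential kernel satisfies $a\ge0$, $a(0)=0$, $\Delta a=\delta_0$ and
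\begin{equation}\label{e:a}
a(x)=\frac2\pi\ln|x|+\text{const}+O(|x|^{-2}).
\end{equation}
For a finite connected chip $A\ni0$ with harmonic measure $\omega$ and capacity $\kappa$, put
\begin{equation}\label{e:g}
g(z)=\sum_y\omega(y)\,a(y-z)-\kappa .
\end{equation}
Then $g\ge0$, $g=0$ on $\bar A$, and $\Delta g=\omega$. Enlarging $A$ can only decrease $g$. We write $g_n$ for the function belonging to $A_n$.

Harnack's inequality says that the values on $B(y,2r)$ of a nonnegative function harmonic in $B(y,4r)$ agree up to a factor $C$. The Beurling estimate \cite{beurling} concerns a connected set that contains $y$ and is not contained in $B(y,r)$. It says that a walk from $y$ leaves $B(y,r)$ before returning to the set with probability at most $Cr^{-1/2}$.

\begin{lemma}\label{l:ant}
Let $R=\max_{x\in A}|x|$ and $s=\max_{x\in A}|x|_1$.

(a) There is a constant $C_0\ge2$ such that $g(z)\ge1$ whenever $|z|\ge C_0(R+1)$.

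(b) Some $y\in\partial A$ with $|y|_1=s+1$ has $\omega(y)\ge c/(s+1)$.

(c) If $y\in\partial A$, $r\ge1$ is an integer and $\bar A\not\subset B(y,r)$, then $\omega(y)\le Cr^{-1/2}\,\omega(B(y,4r))$.
\end{lemma}

\begin{proof}
(a) Since $g(0)=0$, we have $g(z)=\sum_y\omega(y)[a(y-z)-a(y)]$, where $|y|\le R+1$. By Eq.~(\ref{e:a}), each bracket exceeds 1 if $C_0$ is large.

(b) Take any $y\in\partial A$ with $|y|_1=s+1$. By symmetry we may assume that its coordinates are nonnegative. Let $y'=y+(1,0)$, so that $\omega(y)=Pg(y)\ge g(y')/4$. For a walk from $y'$, the sum of the two coordinates is a one-dimensional simple walk. It reaches $H=\lceil2C_0(s+1)\rceil$ before $s+1$ with probability at least $1/H$. On that event the walk has avoided $\bar A$, and it ends where $g\ge1$ by (a). Optional stopping gives $g(y')\ge1/H$.

(c) Let $D=B(y,4r)$, let $S_\tau$ be the exit point of a walk from $D$, and let $G_D$ be the Green function of $D$. The function
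\begin{equation}\label{e:h}
h(v)=\E_v\,g(S_\tau)=g(v)+\sum_{u\in D}G_D(v,u)\,\omega(u)
\end{equation}
is harmonic in $D$, and $h\ge g$. Stop a walk from $y$ when it returns to $\bar A$ or leaves $B(y,r)$. The Beurling and Harnack inequalities give
\begin{equation}
\omega(y)=Pg(y)\le Cr^{-1/2}\max_{B(y,2r)}g\le Cr^{-1/2}h(y).
\end{equation}
It remains to show that $h(y)\le C\omega(D)$. Since $\bar A$ is connected, it has sites $v_1,\dots,v_r$ with $i-1<|v_i-y|\le i$. For $u\in D$, Eq.~(\ref{e:a}) gives
\begin{equation}
G_D(v_i,u)=\E_{v_i}a(S_\tau-u)-a(v_i-u)\le C+\frac2\pi\ln\frac{r}{\max\{1,\,|\,i-|u-y|\,|\}} .
\end{equation}
The average of the right side over $i$ is at most $C$, for every $u$. Now average Eq.~(\ref{e:h}) over the sites $v_i$, at which $g=0$ and $h\ge c\,h(y)$.
\end{proof}

\subsection{Crossing the defects}

We first show that weak lines cannot shorten a path very much. It helps to run the growth in continuous time. Give each site an independent exponential threshold $\theta_x$ of mean one. A site accumulates exposure at rate $\omega(x)$, computed for the current chip, and is bitten when its exposure reaches $\theta_x$. The exponential law has no memory, so the bites follow the rule of Sec.~II and occur at the times of a Poisson process of rate one.

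A \emph{defect} is either a weak line or a single site with $\theta_x<\gamma$. Its length is its number of sites. Defects occur independently of one another. The square $Q(x,r)=\{y:|y-x|_\infty\le r\}$, with integer $r\ge1$, meets $2(2r+1)(2r+2^j)$ segments of level $j$. Summing over levels gives
\begin{equation}\label{e:count}
\E\,\#\{\text{defects longer than }\ell\text{ that meet }Q(x,r)\}\le C\gamma\Big(\frac{r^2}{\ell^2}+\frac r\ell\Big).
\end{equation}

Fix a multiple $K\ge40$ of 10, and put $L_k=K^k$ for $k\ge0$. The \emph{ring} of index $k$ around $x$ is the set $\{y:L_k\le|y-x|_\infty\le2L_k\}$. A \emph{crossing} is a nearest-neighbor path in the ring joining its inner and outer edges. Call the ring \emph{firm} if every crossing visits at least $(K/20)^k$ distinct sites that lie on no defect.

\begin{lemma}\label{l:ring}
Suppose $\gamma$ is small enough, depending on $K$. For any $J$ consecutive indices, the probability that none of these rings around $x$ is firm is at most $2^{1-J}$.
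\end{lemma}

\begin{proof}
We use a renormalization of the kind familiar from continuum percolation \cite{gouere}. Take $x=0$. Call a ring of index $k$ \emph{bad} if it fails to be firm even when all defects longer than $L_k/2$ are ignored. This event depends only on defects lying at maximum-norm distance between $L_k/2$ and $5L_k/2$ from the center. Let $p_k$ be its probability. All defects are ignored when $k=0$, so $p_0=0$.

Consider a crossing of the ring of index $k+1$. For $i=1,\dots,K/10-1$ it visits a site of maximum norm $L_{k+1}+10iL_k$. Let $u_i$ be a point of $L_k\mathbb Z^2$ nearest to that site. The path crosses each ring of index $k$ around a point $u_i$, and these centers are at least $9L_k$ apart.

Suppose that at most one of these small rings is bad, and that no defect longer than $L_k/2$ meets the large ring. Then the crossing has at least $(K/10-2)(K/20)^k\ge(K/20)^{k+1}$ sites on no defect. There are at most $25K^2$ possible centers, and rings with centers at least $9L_k$ apart are bad independently. With Eq.~(\ref{e:count}) we obtain
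\begin{equation}
p_{k+1}\le C_1\gamma K^2+625K^4p_k^2
\end{equation}
for a constant $C_1$. If $\gamma$ is small, induction gives $p_k\le2C_1\gamma K^2\le1/16$ for all $k$.

Among the $J$ given rings, let $X_1$ be the number of bad ones. Concentric rings are bad independently, so $\Pb(X_1\ge J/2)\le2^J16^{-J/2}=2^{-J}$.

Say that a defect \emph{spoils} ring $k$ if it meets that ring and is longer than $L_k/2$. Let $X_2$ count the pairs formed by a defect and one of the $J$ rings that it spoils. If the first and last of the rings it spoils have indices $k$ and $k+i$, a defect contributes at most $i+1$ to $X_2$. By Eq.~(\ref{e:count}), the expected number of such defects is at most $C\gamma K^{-i}$. Independence then gives, for small $\gamma$,
\begin{equation}
\E\,16^{X_2}\le\exp\Big(J\sum_{i\ge0}C\gamma K^{-i}16^{i+1}\Big)\le2^J .
\end{equation}
Hence $\Pb(X_2\ge J/2)\le2^{-J}$. If no ring is firm, then $X_1+X_2\ge J$, and the lemma follows.
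\end{proof}

The set $\mathcal C(x)$ cannot cross a firm ring. Taking $K=40$ and noting that $\ln2/\ln40>1/6$, we get
\begin{equation}\label{e:arm}
\Pb\big(\mathcal C(x)\not\subset Q(x,\ell)\big)\le C\ell^{-1/6}\qquad(\ell\ge1).
\end{equation}
In particular, all the sets $\mathcal C(x)$ are almost surely finite.

\subsection{The dimension lies between 1 and 2}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Choose $K$ with $\ln20/\ln K<\varepsilon$. Choose $\gamma_0$ so that Lemma~\ref{l:ring} holds for this $K$ and for $K=40$. Each ant removes a new site, so $n\le|A_n|$ and $R_n\to\infty$.

\emph{Lower bound.} By Lemma~\ref{l:ring} and the Borel--Cantelli lemma, for all large $b$ there is a firm ring around the origin with index $k\in[b-\sqrt b,b]$. Take the largest $b$ with $4L_b\le R_n$. Then $L_k=R_n^{1-o(1)}$, and $A_n$ extends beyond this ring.

Define the parent of a bitten site to be the first of its neighbors to have been removed. The parent of a peeled site is the neighbor from which the peeling reached it. Removal times do not decrease from parent to child.

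The line of descent from the origin to the farthest site crosses the firm ring. It therefore contains at least $(K/20)^k$ sites of the ring that were bitten and have $\theta_x\ge\gamma$. Such a site receives no exposure before its parent is removed. Afterwards it receives exposure at rate at most $CL_k^{-1/2}$, by Lemma~\ref{l:ant}(c) with $r=L_k/2$. The time $t_n$ of the $n$th bite thus satisfies
\begin{equation}
t_n\ge c\gamma\,(K/20)^kL_k^{1/2}=c\gamma\,L_k^{3/2-\ln20/\ln K}.
\end{equation}
Since $t_n/n\to1$, the first inequality in Eq.~(\ref{e:main}) follows.

\emph{The radius skips most values.} Let $\rho_n=\max_{x\in A_n}|x|_1$, and let $q_s$ be the probability that $\rho_n=s$ for some $n$. We claim that
\begin{equation}\label{e:skip}
q_s\le s^{-\gamma/23}\qquad(s\ge1).
\end{equation}
The mechanism resembles Mandelbrot's random cutouts of a line \cite{cutouts}.

Fix $s$, and call a segment \emph{protruding} if it contains a site with $|x|_1>s$. Run a second growth with the same ants, on the same wall except that no protruding segment is weak. Let $A'$ be its chip at the first step at which its sum-norm radius is at least $s$. That radius is exactly $s$, because a bite adds at most one to it and no remaining weak line protrudes. Also, $A'$ is independent of the states of the protruding segments on the true wall.

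The two growths agree until the first step at which the second chip meets a protruding weak line. If such a line meets $A'$, the true radius jumps at that step from below $s$ to above $s$, or starts above $s$. Hence $q_s$ is at most the probability that no protruding weak line meets $A'$.

We now count the protruding segments that meet $A'$. Choose $y\in A'$ with $|y|_1=s$, and let $j\ge3$ be a level with $m=2^{j-3}\le s$. Follow a path in $A'$ from $y$ to the origin until it is first at sum-norm distance $m$ from $y$. This part of the path meets at least $m/2$ rows or at least $m/2$ columns, say rows. Pick one of its sites $v$ in each of these rows. Each has $|v|_1\ge s-m$.

Of the $8m$ horizontal segments of level $j$ through $v$, exactly $6m-2\ge4m$ extend at least $m+1$ sites on both sides of $v$. All of these protrude. So at least $2m^2=4^j/32$ protruding segments of level $j$ meet $A'$, whatever its shape. Given $A'$, the probability that none of them is weak is at most $e^{-\gamma/32}$. There are more than $\log_2s$ admissible levels, and $32\ln2<23$. This proves Eq.~(\ref{e:skip}).

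\emph{Upper bound.} Let $T(R)$ be the number of $n\ge0$ with $\rho_n\le R$. While $\rho_n=s$, each ant increases the radius with probability at least $c/(s+1)$, by Lemma~\ref{l:ant}(b). Therefore, for $R\ge1$,
\begin{equation}\label{e:T}
\E\,T(R)\le C\sum_{0\le s\le R}(s+1)\,q_s\le CR^{2-\gamma/23}.
\end{equation}

We must also count the peeled sites. Let $\Phi(R)$ be the largest value of $|A_n|$ with $\rho_n\le R$, or zero if there is none. For $x\in A_n$, the set $\mathcal C(x)$ contains the seed or one of $x_1,\dots,x_n$. So either $x$ is within maximum-norm distance $\ell$ of one of these at most $T(R)$ sites, or $\mathcal C(x)\not\subset Q(x,\ell)$. Equations (\ref{e:arm}) and (\ref{e:T}), with $\ell=R^{6\gamma/299}$, give
\begin{equation}
\E\,\Phi(R)\le C\ell^2R^{2-\gamma/23}+CR^2\ell^{-1/6}\le CR^{2-\gamma/299}.
\end{equation}
By Markov's inequality and the Borel--Cantelli lemma, $\Phi(2^i)\le i^2\,2^{i(2-\gamma/299)}$ for all large $i$. Since $\Phi$ is nondecreasing and $\rho_n\le\sqrt2R_n$, the last inequality in Eq.~(\ref{e:main}) follows.

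For level-dependent $\gamma_j\le\gamma_0$, the sets $\mathcal C(x)$ are finite by comparison with $\gamma_0$. The same count of segments gives $q_s\le\exp(-\frac1{32}\sum_{3\le j\le3+\log_2s}\gamma_j)\to0$, so $\E\,T(R)=o(R^2)$. For every fixed $\Lambda$ we then have $\Pb(\rho_n\le\Lambda\sqrt n)\le\E\,T(\Lambda\sqrt n)/n\to0$.
\end{proof}

\subsection{Mass around an arbitrary center}

From now on $\gamma=0$. We use Kesten's method of counting paths \cite{kesten}, with a clock that advances only when an ant bites near the chosen center.

\begin{proof}[Proof of Theorem \ref{t:local}]
Fix a site $x$ and an integer $s\ge1$. Call an ant \emph{local} if it arrives when the radius of the chip exceeds $2s$ and it bites in $B(x,13s)$. Condition on the past and on the next ant being local. By Lemma~\ref{l:ant}(c) with $r=s$, it bites a prescribed site of $B(x,9s)$ with probability at most $C_2s^{-1/2}$, for a constant $C_2$.

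Let $V(x,s)$ be the event that some path of $s$ sites in $B(x,9s)$ is bitten, in order, by $s$ of the first $N=\lfloor cs^{3/2}\rfloor$ local ants. We sum over the paths and over the choices of ants, and use $\binom Ns\le(eN/s)^s$. For small enough $c$ this gives
\begin{equation}
\Pb(V(x,s))\le Cs^2\,4^s\binom Ns\big(C_2s^{-1/2}\big)^s\le Cs^2e^{-s}.
\end{equation}
This bound is summable over the pairs $(x,s)$ with $|x|\le e^{s/4}$. Almost surely, only finitely many of those events occur.

Now let $n$ be large, $x\in A_n$ and $60\ln n\le r\le R_n$. Put $s=\lfloor r/13\rfloor$. Then $|x|\le n\le e^{s/4}$, so $V(x,s)$ does not occur. Let $x'=x$ if $|x|\ge4s$. Otherwise let $x'$ be the first bitten site of norm at least $4s$, which belongs to $A_n$ and has norm at most $4s+1$.

In either case, the last $s$ sites on the line of descent ending at $x'$ lie in $B(x,9s)$, and their parents have norm at least $3s$. They were therefore bitten in order by local ants. Since $V(x,s)$ does not occur, more than $N$ of the first $n$ ants were local. Each removed a different site of $B(x,r)$.
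\end{proof}

\subsection{Reading the pattern}

Equation (\ref{e:g}) says that
\begin{equation}\label{e:mart}
\E\big[a(x_{j+1}-z)\mid x_1,\dots,x_j\big]=\kappa_j+g_j(z).
\end{equation}
For $z$ in the chip, this is the random counterpart of the conservation laws of Hele-Shaw flow \cite{richardson}, which were observed numerically in DLA in Ref.~\cite{mineev}. Dembo and Junge \cite{dembo} built their martingales from it. The link between the mean logarithmic deposition radius and the electrostatic radius is also known from simulation studies \cite{somfai}. What we use in addition is the positivity and size of $g_j(z)$ at sites not yet reached.

\begin{proof}[Proof of Theorem \ref{t:seed}]
Fix $n\ge2$ and a site $z$ with $1\le|z|\le n$, and put $\xi_j=a(x_j-z)-a(x_j)$. By Eq.~(\ref{e:a}), the difference $|a(x-z)-a(x)|$ is at most $C|z|/|x|$ when $|x|\ge2|z|$. Otherwise it is at most $C+|\ln[(1+|x-z|)/(1+|x|)]|$. The sites $x_1,\dots,x_n$ are distinct and lie in $B(0,n)$, so in every realization
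\begin{equation}\label{e:xi}
|\xi_j|\le C|z|,\qquad\sum_{j=1}^n\xi_j^2\le C|z|^2\ln n .
\end{equation}

Choose $\lambda=c/|z|$ so that $|\lambda\xi_j|\le1/2$. For $|u|\le1/2$ we have $e^{-u-u^2}\le1-u$. By Eq.~(\ref{e:mart}), the conditional mean of $\xi_j$ is $g_{j-1}(z)$. Conditioning on one ant at a time gives
\begin{equation}
\E\exp\sum_{j=1}^n\big[\lambda g_{j-1}(z)-\lambda\xi_j-\lambda^2\xi_j^2\big]\le1 .
\end{equation}
The exponential exceeds $n^4$ with probability at most $n^{-4}$, which is summable over $z$ and $n$. Also $U_n(z)-U_n(0)=a(z)+\sum_j\xi_j$. Using Eq.~(\ref{e:xi}), we find that almost surely, for all large $n$ and all $z\in A_n$,
\begin{equation}\label{e:U}
U_n(z)-U_n(0)\ge\sum_{j<n}g_j(z)-C|z|\ln n .
\end{equation}

By Theorem~\ref{t:local}, $R_j\le Cj^{2/3}$ for large $j$. If $|z|$ is large, Lemma~\ref{l:ant}(a) therefore gives $g_j(z)\ge1$ for all $j\le c|z|^{3/2}$. All these $j$ are less than $n$, because $g_n(z)=0$. The left side of Eq.~(\ref{e:U}) is nonpositive at $z=z_n$, so $|z_n|\le C\ln^2n$.

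Equation (\ref{e:U}) now also shows that $0\le U_n(0)-U_n(z_n)\le C\ln^3n$. By Eq.~(\ref{e:mart}), $U_n(0)-\sum_{j<n}\kappa_j$ is a martingale whose first $n$ increments are at most $C\ln n$ in absolute value. Azuma's inequality and the Borel--Cantelli lemma bound its absolute value by $C\sqrt n\,(\ln n)^{3/2}$ for all large $n$. Substituting in Eq.~(\ref{e:dn}) gives Eq.~(\ref{e:formula}).
\end{proof}

The last proof shows that the youngest sites nearly satisfy the optimality conditions of a constrained energy problem, of the type studied by Rakhmanov \cite{rakhmanov}. It also uses Lawler's discrete Makarov theorem \cite{makarov}, in the following weak form. Fix $\delta>0$, and consider connected lattice sets of radius $R$ containing the origin. The total harmonic measure of the sites with $\omega(y)<R^{-1-\delta}$ tends to zero as $R\to\infty$, uniformly over these sets.

\begin{proof}[Proof of Theorem \ref{t:history}]
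For finitely supported functions with sum zero, define
\begin{equation}
\langle\sigma,\sigma'\rangle=-\sum_{x,y}\sigma(x)\,a(x-y)\,\sigma'(y).
\end{equation}
This is an inner product, since in Fourier space its weight is $[1-(\cos p_1+\cos p_2)/2]^{-1}>0$. Let $\|\cdot\|$ be its norm. Put $m=n-k$ and
\begin{equation}
\eta=\sum_{j=m}^{n-1}(\delta_{x_{j+1}}-\omega_j),\qquad w=\sum_{j=m}^{n-1}g_j,\qquad\sigma=\mathbf 1_Y-\mathbf 1_F .
\end{equation}
The terms of $\eta$ are martingale differences, and Eq.~(\ref{e:g}) gives $\|\delta_{x_{j+1}}-\omega_j\|^2=2\kappa_j-\kappa_j=\kappa_j$. Hence
\begin{equation}\label{e:eta}
\E\|\eta\|^2=\sum_{j=m}^{n-1}\E\,\kappa_j\le Ck\ln n .
\end{equation}

Again by Eq.~(\ref{e:g}), the convolution $a*\mathbf 1_Y$ equals $a*\eta+w$ plus a constant. The function $w$ vanishes on $A_m$, which contains $F\setminus Y$. Since $F$ is a maximizer,
\begin{equation}
0\le I(F)-I(Y)=2\langle\sigma,\eta\rangle-\|\sigma\|^2-2\sum_{x\in Y\setminus F}w(x).
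\end{equation}
As $w\ge0$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{e:two}
\|\sigma\|\le2\|\eta\|,\qquad\sum_{x\in Y\setminus F}w(x)\le\tfrac12\|\eta\|^2 .
\end{equation}
For finitely supported $f$ we have $f=a*\Delta f$. So $\sum_x\sigma(x)f(x)=-\langle\sigma,\Delta f\rangle$, and $\|\Delta f\|^2=-\sum_xf(x)\Delta f(x)$ is a constant multiple of the last sum in Eq.~(\ref{e:test}). That equation now follows from Eqs.~(\ref{e:eta}) and (\ref{e:two}).

It remains to count the misplaced sites. For $m<t\le n$, the numbers $Pg_j(x_t)$ are nonnegative and nonincreasing in $j$, and $Pg_{t-1}(x_t)=\omega_{t-1}(x_t)$. Thus $Pw(x_t)\ge(t-m)\,\omega_{t-1}(x_t)$. Also $Pw=w+\Delta w$, where $\Delta w=\sum_j\omega_j$ is nonnegative with total mass $k$. So Eq.~(\ref{e:two}) implies
\begin{equation}\label{e:miss}
\sum_{t:\,x_t\in Y\setminus F}(t-m)\,\omega_{t-1}(x_t)\le\tfrac12\|\eta\|^2+k .
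\end{equation}

Let $Z$ be the number of $t\le n$ with $\omega_{t-1}(x_t)<n^{-3/4}$. If $t\ge\sqrt n$, then $R_{t-1}\ge cn^{1/4}$. If also $R_{t-1}\le n^{0.7}$, Lawler's theorem with $\delta=0.05$ shows that $t$ is counted in $Z$ with conditional probability $o(1)$, uniformly. Theorem~\ref{t:local} gives $\Pb(R_n>n^{0.7})\to0$. Therefore $\E Z=o(n)$.

Let $Z'$ be the number of sites of $Y\setminus F$ not counted in $Z$. Their values of $t-m$ are distinct positive integers, so the left side of Eq.~(\ref{e:miss}) is at least $n^{-3/4}Z'^2/2$. By Eq.~(\ref{e:eta}), $\E Z'\le Cn^{7/8}\sqrt{\ln n}$. Since $|Y\setminus F|\le Z+Z'$ and neither bound depends on $k$, the theorem follows.
\end{proof}

\section{Conclusion}

This work examined what can be proved about the patterns made by randomly walking ants that bite off paint. With any sufficiently small positive density of scale-free weak lines, the dimension lies between $3/2-\varepsilon$ and $2-\gamma/300$. On flawless paint, every disc around a point of the pattern holds at least $cr^{3/2}$ chipped sites, for all radii $r$ from logarithmic size up to the radius of the pattern. One picture of such a pattern also reveals its seed, its mean growth exponent and its earlier shapes.

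The reason for the upper bound is simple. In a pattern of radius $R$, at least one ant in about $R$ reaches the outermost site, which limits the mass to order $R^2$. At each length scale, a weak line has a small chance of carrying the edge past a given radius without further bites. The chances of missing such a line multiply over the scales, and this saves a power of $R$.

The results have clear limits. We have not proved that ordinary DLA has dimension below 2, since our saving vanishes at $\gamma=0$. The question of Dembo and Junge remains open for that model. Our bounds do not show that $\ln|A_n|/\ln R_n$ converges, and they do not explain the value $1.71$. They are asymptotic, with unspecified constants, so they supply no numerical error bars for the photographs of Ref.~\cite{ants}.

Theorems \ref{t:seed} and \ref{t:history} make predictions with no adjustable parameter. It would be interesting to photograph a wall over several weeks and compare the early pictures with those computed from the last one. This would test the random-walk description of the ants more directly than a fitted dimension does.

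\section*{Data availability}
This work is theoretical. No data were generated and no simulations were run.

\end{document}
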